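\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\sB}{\mathcal B}
\newcommand{\sM}{\mathcal M}
\newcommand{\sS}{\mathcal S}
\newcommand{\hyp}{\mathrm{hyp}}

\title{Pseudo-Anosov braids with small dilatation from a fan of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hironaka and Kin proved that for each $g\ge2$ some pseudo-Anosov braid on
$2g+1$ strands has dilatation less than $(2+\sqrt3)^{1/g}$. We prove their
theorem by plane geometry. A sphere is glued from $2g+1$ triangles. A diagonal
matrix carries all but two of the triangles to others in the list, and two cuts
take care of the remaining pair. The resulting map is affine, so its invariant
foliations and its dilatation are known from the start.
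\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct a family of pseudo-Anosov braids directly from the
definition of a pseudo-Anosov map. Let $\sB(D,s)$ be the group of $s$--strand
braids on the disk $D$. For coprime integers $2\le m<n$, we find a pseudo-Anosov
element of $\sB(D,m+n)$ whose dilatation is the solution $\lambda>1$ of
\begin{equation}\label{root-eqn}
(2-\lambda^{-m})(2-\lambda^{-n})=3
\end{equation}
(Theorem~\ref{family-thm}). The two factors lie on opposite sides of $\sqrt3$,
which says that
\begin{equation}\label{bound-eqn}
\lambda^m<2+\sqrt3<\lambda^n.
\end{equation}

Write $\sM_g$ for the mapping class group of the closed oriented surface $F_g$
of genus $g$. Its subset $\sM_{g,\hyp}$ consists of the \emph{hyperelliptic}
classes, those commuting with some involution of $F_g$ whose quotient is a
sphere. If $\Gamma$ is a set of braids or of mapping classes, $\delta(\Gamma)$
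denotes the logarithm of the least dilatation of a pseudo-Anosov element of
$\Gamma$. The case $(m,n)=(g,g+1)$ gives the main theorem of Hironaka and Kin.

\begin{thm}[Hironaka--Kin \cite{HK}]\label{main-thm}
Every $g\ge2$ satisfies
\[
\delta(\sM_g)\le\delta(\sM_{g,\hyp})\le\delta(\sB(D,2g+1))
<\frac{\log(2+\sqrt3)}{g}.
\]
\end{thm}

Penner \cite{Penner} proved that $\delta(\sM_g)\ge(\log2)/(12g-12)$ for $g\ge2$.
As in \cite{HK}, this lower bound and Theorem~\ref{main-thm} together determine
the order of decay.

\begin{thm}[Hironaka--Kin \cite{HK}]\label{asymp-thm}
Both $\delta(\sB(D,2g+1))$ and $\delta(\sM_{g,\hyp})$ are $\asymp 1/g$.
\end{thm}

The proof of Theorem~\ref{main-thm} in \cite{HK} starts with a braid, conjugates
it inductively, finds an efficient graph map, applies the Bestvina--Handel
criterion \cite{BH}, and computes a characteristic polynomial. Minakawa
\cite{Min} independently obtained the bound for $\sM_g$ from Birkhoff sections
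of a suspension Anosov flow. Kin and Takasawa \cite{KT} obtained all the
dilatations \eqref{root-eqn} from a fibered face of the magic $3$--manifold and
its Teichm\"uller polynomial. Kin \cite{Kin} constructed the monodromies on that
face using branched surfaces and train tracks.

Thus the examples are known, and their polynomial and singularity data
\cite{HK,KT} guided our construction. What we contribute is a flat model in
which the pseudo-Anosov property reduces to one relation among four vectors in
the plane. The proof needs no train track, transition matrix, Perron--Frobenius
theory or $3$--manifold, and it does not use the Thurston--Nielsen
classification. Polygons with folded sides were used to build pseudo-Anosov maps
from interval maps by de Carvalho and Hall \cite{dCH} and by Baik, Rafiqi and Wu
\cite{BRW}. Bowman \cite{Bowman} assembled the Arnoux--Yoccoz surfaces from
explicit triangles.

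Section~\ref{prelim-section} fixes definitions and proves two elementary lemmas.
Section~\ref{main-section} contains the construction and the proof of
Theorem~\ref{main-thm}. Section~\ref{discussion-section}, which is not needed
for that proof, finds braid words for the examples and compares them with the
known minimizers.

\section{Preliminaries}\label{prelim-section}

The books of Birman \cite{Birman} and of Farb and Margalit \cite{FM} are
general references for this section.

\subsection{Braids and mapping classes}\label{braids-section}

Let $F$ be a closed oriented surface with finitely many marked points. An
orientation preserving homeomorphism of $F$ permuting the marked points is
\emph{pseudo-Anosov} with \emph{dilatation} $\lambda>1$ if it preserves two
transverse measured singular foliations and multiplies their measures by
$\lambda$ and $\lambda^{-1}$. The foliations may have $1$--pronged singularities
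only at marked points.

Collapse $\partial D$ to a point $p_\infty$. A braid in $\sB(D,s)$ then
determines a mapping class of $S^2$ that fixes $p_\infty$ and preserves a set
$\sS$ of $s$ other points, and every such mapping class comes from a braid. The
braid is \emph{pseudo-Anosov} with dilatation $\lambda$ if its class contains
such a map, the marked set being $\sS\cup\{p_\infty\}$.

\subsection{The braid spectrum}

We pass from braids to closed surfaces by the usual double cover, as in
\cite{HK}.

\begin{lem}\label{cover-lem}
For $g\ge2$, the dilatation of any pseudo-Anosov element of $\sB(D,2g+1)$ is the
dilatation of a pseudo-Anosov element of $\sM_{g,\hyp}$.
\end{lem}

\begin{proof}
Let $\Phi$ be the pseudo-Anosov map of $S^2$ given by the braid. The double
cover of $S^2$ branched over the $2g+2$ marked points has genus $g$. It is
defined by assigning $1\in\mathbb Z/2$ to a small loop around each marked point.
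Since $\Phi$ preserves this assignment, it has a lift $\Phi'$. The lift
normalizes the deck group, which has order two, so it commutes with the deck
involution. The invariant measured foliations lift, and $\Phi'$ scales them by
the same factors as $\Phi$. The number of prongs doubles over a marked point and
is unchanged elsewhere. Hence no $1$--pronged singularity remains, and $\Phi'$
is pseudo-Anosov on the unmarked surface $F_g$.
\end{proof}

\subsection{Flat surfaces and the pseudo-Anosov property}\label{flat-section}

A \emph{flat surface} is an oriented surface made from finitely many plane
polygons by gluing boundary segments in pairs by maps $z\mapsto\pm z+c$. To
\emph{fold} a side is to glue its two halves by the half-turn about its
midpoint. An \emph{isomorphism} of flat surfaces is a homeomorphism that has the
local form $z\mapsto\pm z+c$ off a finite set. Cutting the polygons into pieces
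and moving the pieces by such maps, while keeping track of the gluings, gives an
isomorphic surface.

On a closed flat surface the horizontal and vertical lines form transverse
foliations with measures $|dy|$ and $|dx|$. A point of cone angle $k\pi$ is
$k$--pronged. For $\lambda>1$, put
\[
A=\begin{pmatrix}\lambda^{-1}&0\\0&\lambda\end{pmatrix}.
\]
A homeomorphism with local form $z\mapsto\pm Az+c$ off a finite set preserves
both foliations, and hence all cone angles, and it scales the measures by
$\lambda^{\pm1}$. By definition, it is pseudo-Anosov with dilatation $\lambda$
relative to any finite invariant set that contains the points of angle $\pi$.

For noncollinear points $a,b,w$ in the plane, the \emph{cap} $C(a,b;w)$ is the
triangle $abw$ with both sides $[a,w]$ and $[w,b]$ folded. The \emph{base}
$[a,b]$ is left unglued. The next lemma is a form of the familiar twisting of a
flat cylinder by a shear (compare Thurston \cite{Thurston}).

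\begin{lem}\label{cap-lem}
There is an isomorphism between $C(a,b;w)$ and $C(a,b;w+a-b)$ that is the
identity on the base.
\end{lem}

\begin{proof}
Let $c$ be the midpoint of $[a,w]$, and cut along the median $[b,c]$
(Figure~\ref{cap-fig}). Move the piece $bcw$ by the half-turn $z\mapsto a+w-z$
about $c$. This carries out the fold of $[a,w]$, sending $w$ to $a$ and $b$ to
$u=w+a-b$. Since $c$ is the midpoint of $[b,u]$, the two pieces now form the
triangle $abu$. Its side $[a,u]$ is the image of $[w,b]$, so it is folded. The
halves of its side $[u,b]$ are the two banks of the cut, so it is folded too.
The base has not moved.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.75]
\foreach \pos/\apex/\lab in {0/-2/{w},5/0/{w+(a-b)},10/2/{w+2(a-b)}}{
 \begin{scope}[xshift=\pos cm]
  \fill[black!10] (1,0)--(\apex,2.4)--(-1,0)--cycle;
  \draw (0,-.9)--(1,0)--(\apex,2.4)--(-1,0)--cycle;
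  \draw (-1,0)--(1,0);
  \fill ({(\apex+1)/2},1.2) circle (2.2pt);
  \fill ({(\apex-1)/2},1.2) circle (2.2pt);
  \node[below] at (0,-.9) {\small $0$};
  \node[right] at (1,0) {\small $a$};
  \node[left] at (-1,0) {\small $b$};
  \node[above] at (\apex,2.4) {\small $\lab$};
 \end{scope}}
\draw[dashed] (-1,0)--(-.5,1.2);
\draw[dashed] (4,0)--(5.5,1.2);
\node at (2.5,1) {$\cong$};
\node at (7.5,1) {$\cong$};
\end{tikzpicture}
\caption{Lemma~\ref{cap-lem} applied twice to a cap (shaded) attached to a
triangle. The cuts are dashed, and the dots are midpoints of folded sides.}
\label{cap-fig}
\end{figure}

\section{Main examples}\label{main-section}

Fix coprime integers $2\le m<n$, and set $s=m+n$. As $\lambda$ runs from $1$ to
$\infty$, the left side of \eqref{root-eqn} increases strictly from $1$ to $4$.
So \eqref{root-eqn} has exactly one solution $\lambda=\lambda_{m,n}>1$.

\begin{thm}\label{family-thm}
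There is a pseudo-Anosov braid in $\sB(D,m+n)$ with dilatation $\lambda_{m,n}$.
\end{thm}

We build the surface in Section~\ref{sphere-section} and the map in
Section~\ref{map-section}, and we bound the dilatation in
Section~\ref{bound-section}.

\subsection{The flat sphere}\label{sphere-section}

Let $v_j=(\lambda^{-j},\lambda^j)$ and $d_j=\lambda^j-\lambda^{-j}$. Then
\[
Av_j=v_{j+1},\qquad \det(v_i,v_j)=d_{j-i},\qquad 0<d_1<d_2<\cdots.
\]
Expanding \eqref{root-eqn} gives $1+\lambda^{-s}=2(\lambda^{-m}+\lambda^{-n})$.
This equation and its product with $\lambda^s$ are the two coordinates of the
relation
\begin{equation}\label{relation-eqn}
v_0+v_s=2(v_m+v_n).
\end{equation}

When $\det(u,v)>0$, let $T(u,v)$ be the triangle with vertices $0,u,v$. Call
$[0,u]$ its \emph{first} side, $[0,v]$ its \emph{second} side, and $[u,v]$ its
\emph{outer} side. Take disjoint copies of the $s$ triangles
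\[
T_j=\begin{cases}
T(v_j,\,v_{j+m}), & 0\le j<n,\\
T(-v_j,\,v_{j-n}), & n\le j<s.
\end{cases}
\]
Give each side $[0,\pm v_i]$ the label $i$. The first side of $T_j$ has label
$j$, and the second has label $j+m$ reduced modulo $s$. So each label occurs
once on a first side and once on a second side. Let $X$ be the flat surface
given by the following rule.
\begin{enumerate}
\item[(G)] Glue sides with equal labels by $z\mapsto\pm z$, and fold every
outer side.
\end{enumerate}

\begin{lem}\label{sphere-lem}
The surface $X$ is a sphere. It has a set $\sS$ of $s$ points of angle $\pi$, a
point $p$ of angle $m\pi$, and a point $p_\infty$ of angle $n\pi$. All other
points have angle $2\pi$.
\end{lem}

\begin{proof}
Since $m$ is prime to $s$, gluing the labelled sides arranges the triangles in a
single cycle $T_0,T_m,T_{2m},\dots$ (indices modulo $s$) around a common vertex
$p$. The result is a disk bounded by the $s$ outer sides. Folding these sides
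gives a sphere. Their midpoints form $\sS$, and all their endpoints become one
point $p_\infty$.

Let $\theta_j\in(0,\pi/2)$ be the argument of $v_j$. The angle of $T_j$ at $0$
is $\theta_{j+m}-\theta_j$ for $j<n$, and it is $\theta_{j-n}-\theta_j+\pi$ for
the other $m$ values of $j$. Each $\theta_i$ cancels in the sum, so the angle at
$p$ is $m\pi$. The corners of the triangles have total angle $s\pi$, which
leaves $n\pi$ for $p_\infty$.
\end{proof}

\subsection{The affine map}\label{map-section}

Let $X'$ be the flat surface glued from the triangles $AT_0,\dots,AT_{s-1}$ by
rule (G). The matrix $A$ raises each label by one and preserves midpoints, so it
induces a homeomorphism $A\colon X\to X'$.

\begin{prop}\label{iso-prop}
There is an isomorphism $J\colon X'\to X$.
\end{prop}

\begin{proof}
We have $AT_j=T_{j+1}$ unless $j=n-1$ or $j=s-1$. Thus $X$ and $X'$ have $s-2$
labelled triangles in common. Put
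\[
a=-v_n,\qquad b=v_m,\qquad w=v_0,\qquad w'=-v_s.
\]
After a half-turn of $AT_{n-1}$ about $0$, the remaining triangles are
\begin{align*}
T_n&=T(a,w), & T_0&=T(w,b) &&\text{in }X,\\
-AT_{n-1}&=T(a,w'), & AT_{s-1}&=T(w',b) &&\text{in }X'.
\end{align*}
The first pair is glued along $[0,w]$, and the second along $[0,w']$. By
Cramer's rule,
\[
w=\frac{d_m\,a+d_n\,b}{d_{n-m}},\qquad w'=\frac{d_n\,a+d_m\,b}{d_{n-m}}.
\]
In both expressions the coefficients of $a$ and $b$ are positive with sum
greater than $1$. So each pair forms a convex quadrilateral with diagonal
$[a,b]$. Cut along this diagonal. In both surfaces one piece is $T(a,b)$, with
the same labels $n$ and $m$. The other piece is the cap $C(a,b;w)$ in $X$, and
the cap $C(a,b;w')$ in $X'$.

The two surfaces now differ only in the cap attached along $[a,b]$. Relation
\eqref{relation-eqn} says precisely that
\[
w'=w+2(a-b).
\]
Two applications of Lemma~\ref{cap-lem} give an isomorphism between the caps
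that fixes $[a,b]$ pointwise. Extend it by the identity to obtain $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family-thm}]
The homeomorphism $\Phi=J\circ A$ of the sphere $X$ has the local form
$z\mapsto\pm Az+c$, so it preserves orientation and cone angles. Since
$2\le m<n$, Lemma~\ref{sphere-lem} shows that $\sS$ is the set of all points of
angle $\pi$, and that $p_\infty$ is the only point of angle $n\pi$. Hence $\Phi$
preserves $\sS$ and fixes $p_\infty$. By Section~\ref{flat-section}, it is
pseudo-Anosov with dilatation $\lambda$ relative to $\sS\cup\{p_\infty\}$. By
Section~\ref{braids-section}, it represents a braid on $s$ strands.
\end{proof}

\subsection{Bounds for the dilatation}\label{bound-section}

The two factors in \eqref{root-eqn} are positive, and the first is the smaller.
Therefore
\[
2-\lambda^{-m}<\sqrt3<2-\lambda^{-n}.
\]
Since $(2-\sqrt3)^{-1}=2+\sqrt3$, this is \eqref{bound-eqn}.

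\begin{proof}[Proof of Theorem~\ref{main-thm}]
The first inequality holds because $\sM_{g,\hyp}\subset\sM_g$, and the second
follows from Lemma~\ref{cover-lem}. For the third, apply
Theorem~\ref{family-thm} with $(m,n)=(g,g+1)$. It gives a pseudo-Anosov braid on
$2g+1$ strands, and by \eqref{bound-eqn} its dilatation satisfies
\[
\frac{\log(2+\sqrt3)}{g+1}<\log\lambda_{g,g+1}<\frac{\log(2+\sqrt3)}{g}.
\qedhere
\]
\end{proof}

\section{Further discussion and questions}\label{discussion-section}

\subsection{Braid words}

The proof above never names a braid, but one can be read from the model. Let
$\sigma_1,\dots,\sigma_{s-1}$ be the standard generators of $\sB(D,s)$, acting
as counterclockwise half twists.

\begin{prop}
Let $km\equiv1\pmod s$. The mapping class of $\Phi$ is conjugate to that of the
braid $\sigma_1^2(\sigma_1\cdots\sigma_{s-1})^k$.
\end{prop}

\begin{proof}
Let $\rho\colon X\to X$ map each $T_j$ linearly onto $T_{j+1}$ (indices modulo
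$s$), taking first side to first side. Counterclockwise around $p$, the triangle
after $T_j$ is $T_{j+m}$. So $\rho$ rotates the fan by $k$ steps. Number the
marked points in cyclic order, beginning with those of $T_n$ and $T_0$. Then
$\rho$ represents $(\sigma_1\cdots\sigma_{s-1})^k$.

The map $\Phi\rho^{-1}$ is the identity outside $T_n\cup T_0$. On $T_n\cup T_0$
it is a homeomorphism between the two quadrilaterals of
Proposition~\ref{iso-prop}, affine on each side, followed by $J$. By the
Alexander trick, we may take this homeomorphism to be the identity on $T(a,b)$
and the shear from $abw$ to $abw'$ on the cap.

The cap is a flat cylinder on the base $[a,b]$, half as high as the triangle
$abw$, whose top circle is zipped to a segment joining the two marked points.
The shear moves the apex by $2(a-b)$, so it moves the top circle by $a-b$. As
seen from the base, this is one full turn to the right. Hence $\Phi\rho^{-1}$
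represents $\sigma_1^2$.
\end{proof}

For $(m,n)=(g,g+1)$ we may take $k=-2$. The inverse of the resulting braid is
conjugate to $(\sigma_1\cdots\sigma_{2g})^2\sigma_{2g}^{-2}$. This is the braid
$T'_{2g+2,2}$ of Kin and Takasawa \cite{KT}, which they identify with the
example $\sigma_{g-1,g+1}$ of \cite{HK}.

\subsection{Least dilatations}

Tsang and Zeng \cite{TZ} determined the least dilatation in $\sB(D,s)$ for all
$s\ge27$, and for many smaller $s$. In our notation it is
\[
\lambda_{r,r+1}\ \ (s=2r+1),\qquad
\lambda_{2r-1,2r+1}\ \ (s=4r),\qquad
\lambda_{2r-1,2r+3}\ \ (s=4r+2).
\]
The examples with $s$ even are due to Venzke \cite{Venzke}. Each of the three
pairs of indices is coprime, so Theorem~\ref{family-thm} realizes all of these
minima by one construction. The result of Tsang and Zeng also shows that the
constant $2+\sqrt3$ in Theorem~\ref{main-thm} is best possible for braids.

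For closed surfaces a smaller constant is known. Hironaka \cite{Hironaka}, Aaber
and Dunfield \cite{AD}, and Kin and Takasawa \cite{KT2} used fibered faces to
show that
\[
\limsup_{g\to\infty}\,g\,\delta(\sM_g)\le\log\frac{3+\sqrt5}{2}.
\]

\begin{ques}
Does this bound have an equally short proof, using polygons whose sides lie in a
few orbits of one diagonal matrix?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AD} J.~W. Aaber and N.~Dunfield, \emph{Closed surface bundles of least
volume}, Algebr. Geom. Topol. 10 (2010), 2315--2342.

\bibitem{BRW} H.~Baik, A.~Rafiqi and C.~Wu, \emph{Constructing pseudo-Anosov
maps with given dilatations}, Geom. Dedicata 180 (2016); arXiv:1411.1385.

\bibitem{BH} M.~Bestvina and M.~Handel, \emph{Train-tracks for surface
homeomorphisms}, Topology 34 (1995), 109--140.

\bibitem{Birman} J.~S. Birman, \emph{Braids, links, and mapping class groups},
Ann. of Math. Studies 82, Princeton University Press, 1974.

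\bibitem{Bowman} J.~P. Bowman, \emph{The complete family of Arnoux--Yoccoz
surfaces}, Geom. Dedicata 164 (2013); arXiv:1011.0658.

\bibitem{dCH} A.~de Carvalho and T.~Hall, \emph{Paper folding, Riemann surfaces,
and convergence of pseudo-Anosov sequences}, Geom. Topol. 16 (2012);
arXiv:1010.3448.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton Math. Series 49, Princeton University Press, 2012.

\bibitem{Hironaka} E.~Hironaka, \emph{Small dilatation mapping classes coming
from the simplest hyperbolic braid}, Algebr. Geom. Topol. 10 (2010);
arXiv:0909.4517.

\bibitem{HK} E.~Hironaka and E.~Kin, \emph{A family of pseudo-Anosov braids with
small dilatation}, Algebr. Geom. Topol. 6 (2006), 699--738; arXiv:0904.0594.

\bibitem{Kin} E.~Kin, \emph{Dynamics of the monodromies of the fibrations on the
magic $3$--manifold}, New York J. Math. 21 (2015); arXiv:1412.7607.

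\bibitem{KT} E.~Kin and M.~Takasawa, \emph{Pseudo-Anosov braids with small
entropy and the magic $3$--manifold}, Comm. Anal. Geom. 19 (2011);
arXiv:0812.4589.

\bibitem{KT2} E.~Kin and M.~Takasawa, \emph{Pseudo-Anosovs on closed surfaces
having small entropy and the Whitehead sister link exterior}, J. Math. Soc.
Japan 65 (2013), 411--446.

\bibitem{Min} H.~Minakawa, \emph{Examples of pseudo-Anosov homeomorphisms with
small dilatations}, J. Math. Sci. Univ. Tokyo 13 (2006), 95--111.

\bibitem{Penner} R.~C. Penner, \emph{Bounds on least dilatations}, Proc. Amer.
Math. Soc. 113 (1991), 443--450.

\bibitem{Thurston} W.~P. Thurston, \emph{On the geometry and dynamics of
diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\bibitem{TZ} C.~C. Tsang and X.~Zeng, \emph{Minimum dilatations of pseudo-Anosov
braids}, arXiv:2412.01648.

\bibitem{Venzke} R.~Venzke, \emph{Braid forcing, hyperbolic geometry, and
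pseudo-Anosov sequences of low entropy}, PhD thesis, California Institute of
Technology, 2008.

\end{thebibliography}

\end{document}
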